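\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\tot}{\mathbin{\widetilde\otimes}}
\newcommand{\oD}{\otimes_D}
\newcommand{\bW}{\overline W}
\newcommand{\bJ}{\overline J}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\bf\Large Elliptic Weight Functions and Tensor Product Representations\\[1mm] of Elliptic Quantum Groups of Arbitrary Type}
\end{center}
\begin{center}
Claude\\
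Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct the tensor product of level-0 representations, in category $\cO$, of the dynamical elliptic quantum group of any symmetrizable Kac-Moody algebra. The elliptic curve is fixed, and the deformation parameter may be a torsion point. The half-currents act on the product by closed formulas valid at all spectral parameters, and the product is strictly associative. At generic spectral parameters, the change to the Gelfand-Tsetlin basis and its inverse are given by two universal elliptic weight functions. This yields explicit Gauss factors of an elliptic dynamical $R$-matrix for every pair of irreducible highest weight representations. Konno's formulas for products of vector representations of $\mathfrak{sl}_N$ are a special case.
\end{abstract}

\section{Introduction}

Dynamical elliptic quantum groups have two descriptions. Felder's description \cite{Fe} starts from the elliptic $R$-matrix of type $A$. Its representations are $L$-operators, and they can be multiplied. The description by elliptic currents \cite{FKO,GT,YZ} is available beyond type $A$, and it is the one in which irreducible representations are classified \cite{GT,KM}. Its natural product, the Drinfeld tensor product, has poles in the spectral parameters. It does not even define the square of the vector representation.

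Konno \cite{Ko} connected the two descriptions for a product of vector representations of $\mathfrak{sl}_N$ with generic spectral parameters. He found a Gelfand-Tsetlin basis on which the half-currents act by product formulas \cite[Theorem 4.7]{Ko}, and he expressed it in the standard basis by specialized elliptic weight functions \cite[Theorem 4.5]{Ko}. Up to normalization of the basis, his formulas are those of the Drinfeld product. Konno and Motegi \cite{KM} later constructed Gelfand-Tsetlin bases for further modules of type $A$.

Outside type $A$, elliptic $R$-matrices have come from two sources. Twisting a quantum affine algebra gives them through an infinite product \cite{JKOS,EM}. The resulting description of the elliptic quantum group is adapted to a formal elliptic nome; see the discussion in \cite[Sec.~1]{GT}. Elliptic stable envelopes \cite{AO} give them on the elliptic cohomology of quiver varieties. There the currents act by \cite{YZ}, and the envelopes satisfy a shuffle formula \cite{Bo}.

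Our aim is to remove from Konno's theorem the restrictions on the type, on the representations and on the spectral parameters. We work on a fixed elliptic curve, with any symmetrizable Cartan matrix and any nonzero deformation parameter. For any two representations $V,V'$ we give closed formulas for the half-currents on a product $V\otimes V'$. When the Drinfeld product exists, we give an explicit isomorphism onto it and its inverse (Theorem \ref{main}). We prove that the product is strictly associative (Theorem \ref{assoc}). We then obtain the action on the Gelfand-Tsetlin basis (Corollary \ref{GT}), and a solution of the dynamical Yang-Baxter equation on all irreducible highest weight representations (Theorem \ref{Rmat}). To our knowledge, neither this tensor structure nor these formulas were known.

The proofs are algebraic and rest on one cancellation of poles (Proposition \ref{poles}). We do not treat dual representations or geometric realizations.

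Several ideas come from earlier work. That a triangular factor of the $R$-matrix conjugates the Drinfeld coproduct into the standard one is due to Khoroshkin and Tolstoy \cite{KT}, and to Enriquez and Felder \cite{EF} for elliptic $\mathfrak{sl}_2$. The link with weight functions is explained in \cite{EKP}. Our meromorphic point of view follows \cite{He} and the work on Yangians in \cite{GTW,AGW}. Shuffle algebras go back to \cite{FO}. Negu\c t used them to study trigonometric $R$-matrices and simple modules for general quivers \cite{Ne1,Ne2}. Chains of Kronecker functions like those in \eqref{U} occur in \cite{FV}. The vanishing argument that ends the proof of Theorem \ref{assoc} is the one used for uniqueness in \cite{AO}.

Section 2 fixes the category of representations and recalls the Drinfeld product. Section 3 introduces the weight functions and establishes their properties. Section 4 contains the main theorems. In Section 5 we derive the $R$-matrices and recover the formulas of \cite{Ko}. Appendix A shows that the category contains an irreducible representation of every highest weight, as well as the finite-dimensional modules constructed in \cite{GT}.

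\section{Preliminaries}

\subsection{Theta functions}

Fix $\tau$ with $\operatorname{Im}\tau>0$ and put $\Lambda=\Z+\tau\Z$. The letter $\Pi$ denotes any set of representatives of $\C/\Lambda$. Let $\theta$ be the odd theta function with
\[
\theta(u+1)=-\theta(u),\qquad \theta(u+\tau)=-e^{-\pi {\rm i}\tau-2\pi {\rm i}u}\theta(u),\qquad \theta'(0)=1,
\]
and put
\[
\phi(u,m)=\frac{\theta(u+m)}{\theta(u)\theta(m)} .
\]
We say that $X(u)$ has \emph{exponent} $m$ if $X(u+1)=X(u)$ and $X(u+\tau)=X(u)e^{-2\pi{\rm i}m}$. Thus $\phi(u,m)$ has exponent $m$, and its residue at $u=0$ is $1$. We use the following standard fact.
\begin{itemize}
\item[(E)] If $m\notin\Lambda$, an entire function of exponent $m$ is zero. Any finite set of principal parts at points of $\Pi$ belongs to a unique function of exponent $m$, namely a linear combination of derivatives of the $\phi(u-a,m)$.
\end{itemize}

\subsection{Structure functions}

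Let $\mathfrak h^*$ be a finite-dimensional complex vector space with a nondegenerate symmetric form. Let $\al_i$ $(i\in I)$ be linearly independent vectors in it, and put $Q_+=\sum_i\Z_{\ge0}\al_i$. Fix functions $\zeta_{ij}(u)$, each a nonzero constant times $\theta(u)^{-\delta_{ij}}$ times a finite product of factors $\theta(u+\kappa)$. We assume only that
\begin{equation}\label{g}
g_{ij}(u)=\zeta_{ij}(u)/\zeta_{ji}(-u)\quad\text{has exponent }(\al_i,\al_j).
\end{equation}
Let $\Gamma\subset\C$ be the countable group generated by $\Lambda$ and all the $\kappa$.

\medskip\noindent{\it Example.}
Take a Kac-Moody algebra with symmetrized Cartan matrix $(b_{ij})$, an ordering of $I$, and any $\hbar\ne0$. Scale the invariant form so that $(\al_i,\al_j)=\hbar b_{ij}$. Put
\begin{equation}\label{KM}
\zeta_{ii}(u)=\frac{\theta(u+\hbar b_{ii}/2)}{\theta(u)},\qquad
\zeta_{ij}(u)=-\zeta_{ji}(u)=\theta(u+\hbar b_{ij}/2)\quad(i<j,\ b_{ij}\ne0),
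\end{equation}
and $\zeta_{ij}=1$ if $b_{ij}=0$. Then $g_{ij}(u)=\theta(u+\hbar b_{ij}/2)/\theta(u-\hbar b_{ij}/2)$. Condition \eqref{g} also allows the toroidal $\mathfrak{gl}_1$ function $\theta(u)^{-1}\prod_{k=1}^3\theta(u+\kappa_k)$, where $\kappa_1+\kappa_2+\kappa_3=0$.
\medskip

A set of variables has \emph{content} $d=\sum d_i\al_i$ if $d_i$ of its members carry the colour $i$. For two such sets, $\zeta(y,z)$ is the product of $\zeta_{ij}(x-x')$ over $x\in y$ and $x'\in z$, where $i,j$ are the colours of $x,x'$. Put $g(y,z)=\zeta(y,z)/\zeta(z,y)$. For a family of functions $\chi_i$, we likewise write $\chi(y)$ for the product of the $\chi_i(x)$ over $x\in y$.

Let $\Pi^{(d)}$ be the set of coloured multisets of content $d$ in $\Pi$, and let $n=\sum d_i$. For $a\in\Pi^{(d)}$, let $(\cO_a,\m_a)$ be the local ring of germs at $a$ of holomorphic functions symmetric in each colour. Let $\cH_a$ be the direct sum, over the orderings $((i_1,a_1),\dots,(i_n,a_n))$ of $a$, of the rings of germs at $(a_1,\dots,a_n)\in\C^n$. For $h\in\cH_a$ put
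\[
\pi^+(h)=\sum h(z_1,\dots,z_n)\prod_{k<l}\zeta(z_k,z_l),\qquad
\pi^-(h)=\sum h(y_1,\dots,y_n)\prod_{k<l}\zeta(y_l,y_k).
\]
The sums run over all $n!$ orderings of the variables. The simple poles on the diagonals cancel by symmetry. The two maps have the same image, which is an ideal $\cS_a\subset\cO_a$.

\subsection{Level-0 representations}

Let $\FF$ be the field of meromorphic functions on $\mathfrak h^*$. A \emph{dynamical space} is a sum $V=\bigoplus_\mu V_\mu$ of finite-dimensional $\FF$-vector spaces, whose weights lie in finitely many cones $\mu_0-Q_+$. We write the action of $\varphi\in\FF$ as $\varphi(\rho)$, and we put $\la=\rho+\mu$ on $V_\mu$. A $\C$-linear operator $X$ has \emph{bidegree} $(\beta,\gamma)$ if it raises weights by $\beta-\gamma$ and
\[
\varphi(\la)X=X\varphi(\la+\beta),\qquad \varphi(\rho)X=X\varphi(\rho+\gamma).
\]

Consider \emph{half-currents} $E_i(u),F_i(u),H_i(u)$ of bidegrees $(\al_i,0)$, $(0,\al_i)$, $(\al_i,\al_i)$. On each weight space their matrix elements are to be meromorphic in $(u,\rho)$. Poles that involve $u$ must lie on hyperplanes $u=a$, with $a$ in finitely many $\Lambda$-orbits. For $h\in\cH_a$ put
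\[
e(h)=\sum\Res_{z_1=a_1}\cdots\Res_{z_n=a_n}h(z_1,\dots,z_n)\,E_{i_1}(z_1)\cdots E_{i_n}(z_n),
\]
summed over the orderings of $a$. Define $f(h)$ in the same way from the $F_i$. For $d=\al_i$ we write $e_i(h)$ and $f_i(h)$.

\begin{dfn}
These data form a \emph{representation} if the following hold.
\begin{itemize}
\item[(R0)] $E_i,F_i,H_i$ have exponents $(\la+\al_i/2,\al_i)$, $-(\rho+\al_i/2,\al_i)$, $(\la-\rho,\al_i)$, the multipliers standing on the right.
\item[(R1)] $H_i(u)H_j(u')=H_j(u')H_i(u)$.
\item[(R2)] $H_i(u)e_j(h)=e_j(g_{ij}(u-\cdot)h)H_i(u)$ and $f_j(h)H_i(u)=H_i(u)f_j(g_{ij}(u-\cdot)h)$.
\item[(R3)] $[e_i(h),f_j(h')]=\delta_{ij}\delta_{aa'}\Res_{u=a}h(u)h'(u)H_i(u)$ for germs $h,h'$ at $a,a'\in\Pi$.
\item[(R4)] $e(h)=0$ if $\pi^+(h)=0$, and $f(h)=0$ if $\pi^-(h)=0$.
\end{itemize}
Morphisms are maps of bidegree $(0,0)$ commuting with the half-currents.
\end{dfn}

By (R0) and \eqref{g}, the conditions do not depend on $\Pi$. They are the level-0 relations of the elliptic currents, taken in an analytic form as in \cite{GT}. Condition (R4) gives the quadratic and Serre relations in shuffle form, as in \cite{YZ}. It is automatic in the main cases; see Appendix A. Analytic arguments below are made at a general numerical value of $\rho$, outside countably many hypersurfaces.

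The \emph{spectrum} $\Sigma(V)$ is the union of the $\Gamma$-orbits of the poles in $u$ of the half-currents. It is countable. Replacing $u$ by $u-s$ defines the shifted representation $V(s)$.

By (R4) we may write $e(h)=e[\pi^+(h)]$ and $f(h)=f[\pi^-(h)]$. For a family $S$ of germs $S_a\in\cS_a$, $a\in\Pi^{(d)}$, put $e[S]=\sum_ae[S_a]$ and $f[S]=\sum_a f[S_a]$. The sign $\doteq$ means equality of principal parts at a point of $\Pi$.

\begin{lem}\label{rules}
{\rm(1)} On each weight space, $e[S]$ and $f[S]$ are fixed finite linear combinations of Taylor coefficients of $S$ at points with entries in $\Sigma(V)$.

{\rm(2)} With sums over the splittings $z=z^1\sqcup z^2$ and $y=y^1\sqcup y^2$,
\[
e[S]e[S']=e\Big[\sum S(z^1)S'(z^2)\zeta(z^1,z^2)\Big],\quad
f[S]f[S']=f\Big[\sum S(y^1)S'(y^2)\zeta(y^2,y^1)\Big].
\]

{\rm(3)} If $u$ has colour $i$, then
\[
[E_i(u),f[S]]\doteq H_i(u)\,f\Big[\frac{S(u\sqcup y)}{\zeta(y,u)}\Big],\qquad
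[e[S],F_i(u)]\doteq H_i(u)\,e\Big[\frac{S(u\sqcup z)}{\zeta(u,z)}\Big].
\]
\end{lem}

\begin{proof}
(1) Only finitely many $a$ contribute, and the operators vanish on $\m_a^N\cS_a$ for large $N$. By the Artin-Rees lemma they vanish on $\cS_a\cap\m_a^{N'}$ for some $N'$. Hence they extend linearly to $\cO_a/\m_a^{N'}$. Part (2) follows from the definition of $\pi^\pm$.

(3) By (R3), the principal part of $[E_i(u),f(h)]$ is obtained by replacing one factor $F_i(y_k)$ by $H_i(u)$, setting $y_k=u$ in $h$, and summing over $k$. Let $y$ be the set of remaining variables. By (R2), moving $H_i(u)$ to the left produces
\[
\prod_{l<k}g(u,y_l)=\zeta(y,u)^{-1}\prod_{l<k}\zeta(u,y_l)\prod_{l>k}\zeta(y_l,u).
\]
The last two products are the factors of $\pi^-$ that involve $y_k=u$. We therefore get $H_i(u)f(h_u)$ with $\pi^-(h_u)=\pi^-(h)(u\sqcup y)/\zeta(y,u)$. The second formula is proved in the same way.
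\end{proof}

\subsection{The Drinfeld tensor product}

Let $V\tot V'$ be the quotient of $V\otimes_\C V'$ by $\varphi(\rho)v\otimes v'=v\otimes\varphi(\la)v'$. We denote this common operator by $\varphi(\nu)$. The quotient is a dynamical space, with $\la$ acting on $V$ and $\rho$ on $V'$. On $V_\mu\tot V'_{\mu'}$ we have $\nu=\la-\mu=\rho+\mu'$. If $X,Y$ have bidegrees $(\beta,\gamma)$ and $(\gamma,\delta)$, then $X\otimes Y$ is defined, has bidegree $(\beta,\delta)$, and satisfies
\begin{equation}\label{shift}
\varphi(\nu)(X\otimes Y)=(X\otimes Y)\varphi(\nu+\gamma).
\end{equation}

Suppose that $\Sigma(V)\cap\Sigma(V')=\emptyset$. Put $H_i^D=H_i\otimes H_i$. Using (R0) and (E), define $E_i^D,F_i^D$ by
\begin{equation}\label{Dr}
\begin{array}{lll}
E_i^D\doteq E_i\otimes1,& F_i^D\doteq F_i\otimes H_i&\text{on }\Sigma(V),\\[1mm]
E_i^D\doteq H_i\otimes E_i,\quad& F_i^D\doteq 1\otimes F_i\quad&\text{on }\Sigma(V'),
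\end{array}
\end{equation}
with no other poles.

\begin{prop}
This defines a representation $V\oD V'$. The operation is associative for pairwise disjoint spectra.
\end{prop}

\begin{proof}
The right sides of \eqref{Dr} have the exponents required by (R0). Relations (R1), (R2) and associativity are immediate. Relation (R3) follows from (R3) in one factor, except for the commutator of $H_i\otimes E_i$ with $F_j\otimes H_j$. That commutator vanishes by (R2) and $g_{ij}(u)g_{ji}(-u)=1$.

For (R4), let a prime mark the variables near $\Sigma(V)$ and a double prime those near $\Sigma(V')$. The factors $\zeta$ between the two groups are holomorphic and invertible. Moving all $H_i$ to the left gives, with $S=\pi^+(h)$ and $S=\pi^-(h)$ respectively,
\begin{equation}\label{DrS}
e^D(h)=(H(z'')e\otimes e)\Big[\frac{S(z'\sqcup z'')}{\zeta(z'',z')}\Big],\qquad
f^D(h)=(f\otimes H(y')f)\Big[\frac{S(y'\sqcup y'')}{\zeta(y'',y')}\Big].
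\end{equation}
Here the combinations of Lemma \ref{rules}(1) are applied in the two groups of variables. The right sides depend only on $S$.
\end{proof}

\section{Elliptic Weight Functions}

\subsection{Combinatorial notations}

Let $y,z$ be two sets of $n$ variables, both of content $d$. An \emph{enumeration} $\sigma$ is a pair of orderings $(y_1,\dots,y_n)$, $(z_1,\dots,z_n)$ with the same sequence of colours $(i_1,\dots,i_n)$. For $\nu\in\mathfrak h^*$ we put
\[
t_k=y_k-z_k,\qquad d^{(k)}=\al_{i_k}+\dots+\al_{i_n},\qquad m_k=(\nu+d^{(k)}/2,\,d^{(k)}),
\]
with $m_{n+1}=0$. A \emph{mark} is an integer $0\le p\le n$. The positions $k>p$ are said to come after the mark. For $k\le p$ put $t_k^+=t_{k+1}$, except that $t_p^+=0$. For $k>p$ put $t_k^-=t_{k-1}$, except that $t_{p+1}^-=0$.

\subsection{The elliptic weight functions}

For a marked enumeration we set
\begin{equation}\label{U}
U_{\sigma,p}=\prod_{k<l}\zeta(z_k,z_l)\zeta(y_l,y_k)\ \prod_{k\le p}\phi(t_k^+-t_k,\,m_{k+1}-m_1)\ \prod_{k>p}\phi(t_k-t_k^-,\,m_k).
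\end{equation}
There is one factor $\phi$ for each pair of neighbours in the sequence $t_1,\dots,t_p,0,t_{p+1},\dots,t_n$.

\begin{dfn}
The \emph{elliptic weight functions} are
\[
W_d(y,z;\nu)=\sum_\sigma U_{\sigma,0},\qquad \bW_d(y,z;\nu)=\sum_\sigma U_{\sigma,n}.
\]
\end{dfn}

We need two variants. If $x\subset y$ or $x\subset z$, let $W_d^x$ be the sum of those $U_{\sigma,p}$ in which all variables of $x$ come after the mark. In particular $W_d^y=W_d$.

Next, for $\beta\in\mathfrak h^*$, let $U^\beta_{\sigma,p}$ be \eqref{U} with $\nu$ replaced by $\nu+\beta$ in the product over $k\le p$. Let $\chi_j$ be commuting meromorphic functions, scalar or operator valued, of exponents $-(\beta,\al_j)$. Put
\[
C_d^\chi=\sum_{\sigma,p}\chi(y_1)\cdots\chi(y_p)\,\chi(z_{p+1})\cdots\chi(z_n)\,U^\beta_{\sigma,p}.
\]

\subsection{Properties of the elliptic weight functions}

\subsubsection{Quasi-periodicity}

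\begin{prop}\label{qp}
Every $K=U_{\sigma,p}$ obeys the following law.
\begin{itemize}
\item[\rm(Q)] For $x\in y$ of colour $i$, the function $K/\zeta(x,y\setminus x)$ has exponent $(\nu+\al_i/2,\al_i)$ in $x$. For $x\in z$ of colour $i$, the function $K/\zeta(z\setminus x,x)$ has the opposite exponent.
\end{itemize}
So does every term of $C_d^\chi$, apart from the extra exponent $-(\beta,\al_i)$ in each $x\in z$ of colour $i$.
\end{prop}

\begin{proof}
Wherever the mark is, the product of the $\phi$'s has exponent
\[
m_k-m_{k+1}=(\nu+\al_{i_k}/2,\al_{i_k})+\sum_{l>k}(\al_{i_l},\al_{i_k})
\]
in $t_k$. The factors $\zeta$ containing $y_k$ multiply to $\zeta(y_k,y\setminus y_k)\prod_{l>k}g(y_k,y_l)^{-1}$. Those containing $z_k$ multiply to $\zeta(z\setminus z_k,z_k)\prod_{l>k}g(z_k,z_l)$. By \eqref{g}, the sum over $l>k$ cancels. Finally, the shift by $\beta$ adds $(\beta,\al_{i_k})$ to the exponent in $t_k$ for $k\le p$, which gives the last assertion.
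\end{proof}

\subsubsection{Cancellation of poles}

Poles depending only on $\nu$ are not mentioned from now on.

\begin{prop}\label{poles}
{\rm(1)} $W_d^x$ has poles only where a variable in $x$ is congruent modulo $\Lambda$ to a variable outside $x$.

{\rm(2)} $W_d$ and $\bW_d$ have poles only where a variable in $y$ is congruent to a variable in $z$.

{\rm(3)} $C_d^\chi$ has poles only where a variable meets a pole of some $\chi_j$.
\end{prop}

\begin{proof}
All terms of each sum have the same multipliers. So it suffices to treat the following three kinds of hyperplanes, without their lattice translates. Each term has at most a simple pole on each of them.

(a) $t_k=t_{k+1}$ with $k\ne p$. Exchange the positions $k,k+1$ in both orderings. Among the $m_l$ only $m_{k+1}$ changes, and it occurs only in the singular factor. On the hyperplane $z_k-z_{k+1}=y_k-y_{k+1}$, so the product $\zeta(z_k,z_{k+1})\zeta(y_{k+1},y_k)$ is unchanged. The other regular factors are unchanged too, while the residue of the singular factor changes sign. No variable crosses the mark, so both terms occur in the sum, and the poles cancel.

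(b) $t_p=0$. The terms $U_{\sigma,p}$ and $U_{\sigma,p-1}$ differ only in the factors
\begin{gather*}
\phi(t_p-t_{p-1},m_p-m_1)\,\phi(-t_p,m_{p+1}-m_1)\,\phi(t_{p+1},m_{p+1}),\\
\phi(-t_{p-1},m_p-m_1)\,\phi(t_p,m_p)\,\phi(t_{p+1}-t_p,m_{p+1}).
\end{gather*}
The first factors are absent if $p=1$, and the last if $p=n$. The residues are opposite. The same holds for $U^\beta$, and $\chi(y_p)=\chi(z_p)$ on the hyperplane. Thus the pole cancels in $C_d^\chi$. It cancels in $W_d^x$ unless $y_p$ or $z_p$ lies in $x$.

(c) Two variables of $y$, or two of $z$, of the same colour coincide. The sum is symmetric in them unless exactly one lies in $x$. A symmetric function cannot have a simple pole on the diagonal.
\end{proof}

\subsubsection{Factorization, residues and orthogonality}

\begin{prop}\label{fact}
{\rm(1)} Fix splittings $y=y^1\sqcup y^2$ and $z=z^1\sqcup z^2$, with $y^2,z^2$ of content $c$. The sum of the $U^\beta_{\sigma,p}$ in which exactly $y^2,z^2$ come after the mark equals
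\[
\bW_{d-c}(y^1,z^1;\nu+c+\beta)\,W_c(y^2,z^2;\nu)\,\zeta(z^1,z^2)\,\zeta(y^2,y^1).
\]

{\rm(2)} If $u,x$ have colour $i$, then
\[
\Res_{u=x}W_{d+\al_i}(u\sqcup y,x\sqcup z;\nu)=\zeta(x,z)\,\zeta(y,x)\,W_d(y,z;\nu).
\]

{\rm(3)} $W_d^\emptyset=\sum_{\sigma,p}U_{\sigma,p}=0$ for $d\ne0$.
\end{prop}

\begin{proof}
For (1), note that the numbers $m_k$ of the first block, computed at $\nu+c$, are $m_k-m_{p+1}$. In (2) only the enumerations with $(y_1,z_1)=(u,x)$ contribute. For (3), the function $W_d^\emptyset$ is entire by Proposition \ref{poles}. Under simultaneous translation of all variables in $y$ it has exponent $(\nu+d/2,d)$. This is a nonconstant function of $\nu$, so (E) applies.
\end{proof}

\subsubsection{Shuffle algebra structure}\label{ops}

The single terms \eqref{U} can be singular at the points where we must evaluate them. The next lemma shows that their sums still act on representations.

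Call a holomorphic germ $K(y,z)$ at $(a,a')\in\Pi^{(d)}\times\Pi^{(d')}$ \emph{spherical} if $K(y,\cdot)\in\cS_{a'}$ for a dense set of $y$, and $K(\cdot,z)\in\cS_a$ for a dense set of $z$. All the sums above are spherical wherever they are holomorphic. Indeed, for generic $y$ every factor $\phi$ is holomorphic near $z=a'$, so the sum has the form $\pi^+(h)$. For generic $z$ it likewise has the form $\pi^-(h)$. This remains true if one variable $u$ is kept as a generic parameter. For $W_d^x$, the set $x$ will be either this parameter or the set of variables near a given part of the spectrum.

\begin{lem}\label{sph}
If $K$ is spherical, then for every $N$
\[
K\equiv\sum_rc_r\,S_r(y)S'_r(z)\pmod{\m_a^N+\m_{a'}^N}.
\]
Here $S_r\in\cS_a$ and $S_r'\in\cS_{a'}$ do not depend on $K$, and the $c_r$ are linear combinations of Taylor coefficients of $K$.
\end{lem}

\begin{proof}
The class of $K(y,\cdot)$ in the finite-dimensional space $\cO_{a'}/(\cS_{a'}+\m_{a'}^N)$ is holomorphic in $y$ and vanishes on a dense set. Hence it vanishes identically. The same holds with $y,z$ exchanged. Denote images modulo $N$-th powers by bars. The class of $K$ then lies in
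$(\bar\cS_a\otimes\bar\cO_{a'})\cap(\bar\cO_a\otimes\bar\cS_{a'})=\bar\cS_a\otimes\bar\cS_{a'}$.
\end{proof}

Let $K(y,z;\nu)$ be spherical at all $(a,a')$ with entries in $\Sigma(V)$ and $\Sigma(V')$ respectively. On a weight space of $V\tot V'$, and for large $N$, put
\[
(f\otimes e)[K]=\sum_{a,a'}\sum_r\big(f[S_r]\otimes e[S_r']\big)\,c_r(\nu).
\]
Expressions such as $(H_i(u)f\otimes e)[K]$ are defined in the same way whenever the bidegrees match. We call $K$ the \emph{kernel}.

By Lemma \ref{rules}(1), the operator is a finite combination of Taylor coefficients of $K$ and does not depend on the decomposition. It commutes with morphisms of $V$ and of $V'$. The rules of Lemma \ref{rules}(2),(3) remain valid for kernels, since both sides depend on finitely many Taylor coefficients.

If $K$ obeys (Q), the operator is independent of $\Pi$, which may be chosen separately for $y$ and $z$. To see this, transport $h$ to congruent points so that $h\,F_{i_1}(y_1)\cdots F_{i_n}(y_n)$ is unchanged. By (R0), this gives $h$ the exponent $m_k-m_{k+1}$ in $y_k$. By the proof of Proposition \ref{qp}, $\pi^-(h)$ is then transported by (Q). The argument for $z$ is the same. In particular, on $V(s)\tot V'(s')$ we may use fixed Taylor coefficients of $K(y+s,z+s')$.

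We also need families in which poles collide.

\begin{lem}\label{family}
Let $V_s$ be representations on one dynamical space, depending on parameters $s$ near $s^0$. Suppose that on each weight space the half-currents are holomorphic in $(u,s)$ off finitely many $\Lambda$-orbits of hyperplanes $u=a(s)$. Let $K$ obey {\rm(Q)} and be spherical at the points with $y$-entries among the $a(s^0)$ and $z$-entries in $\Sigma(V')$. Then $(f\otimes e)[K]$ on $V_s\tot V'$ is holomorphic at $s^0$. The same holds for a family in the second factor.
\end{lem}

\begin{proof}
Let $S(y)$ be a matrix element of $e[K(y,\cdot)]$ near one of these points $a$. By Lemma \ref{sph} and Krull's theorem, $S\in\bigcap_N(\cS_a+\m_a^N)=\cS_a$. Write $S=\pi^-(h)$, with $h$ holomorphic on products of small closed discs, and let $\Pi$ contain the discs. For $s$ near $s^0$, the points inside contribute the integral of $h\,F_{i_1}\cdots F_{i_n}$ over the boundary circles. This integral is holomorphic in $s$.
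\end{proof}

\section{Tensor Product Representations}

\subsection{Action of the half-currents}

Let $V,V'$ be any representations. Give $u$ the colour $i$, and put $\chi_j(x)=g_{ij}(u-x)$ and $\beta=\al_i$. Define operators on $V\tot V'$ by
\begin{align}
\Delta H_i(u)&=\sum_{d\in Q_+}(H_i(u)f\otimes H_i(u)e)\Big[\frac{C_d^\chi(y,z)}{g(u,z)}\Big],\label{DH}\\
\Delta E_i(u)&=E_i(u)\otimes1+\sum_{d\in Q_+}(H_i(u)f\otimes e)\Big[\frac{W^u_{d+\al_i}(u\sqcup y,z)}{\zeta(y,u)}\Big],\label{DE}\\
\Delta F_i(u)&=1\otimes F_i(u)-\sum_{d\in Q_+}(f\otimes H_i(u)e)\Big[\frac{W^u_{d+\al_i}(y,u\sqcup z)}{\zeta(u,z)}\Big].\label{DF}
\end{align}
The sums are finite on each weight space. The kernels obey (Q), and by Proposition \ref{poles} all their poles involve $u$. So the formulas make sense with no condition on the spectra. The terms with $d=0$ contribute $H_i\otimes H_i$, $H_i\otimes E_i$ and $F_i\otimes H_i$.

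\begin{thm}\label{main}
{\rm(1)} For all $V,V'$, the operators \eqref{DH}--\eqref{DF} define a representation $V\otimes V'$ on $V\tot V'$.

{\rm(2)} If $\Sigma(V)\cap\Sigma(V')=\emptyset$, then
\[
J=J_{V,V'}=\sum_{d\in Q_+}(f\otimes e)[W_d]\ :\ V\otimes V'\longrightarrow V\oD V'
\]
is an isomorphism, with inverse $\bJ=\sum_d(f\otimes e)[\bW_d]$.
\end{thm}

\begin{proof}
First assume that the spectra are disjoint. By Proposition \ref{poles}(2), $J$ and $\bJ$ are defined. They have bidegree $(0,0)$ and are unipotent on each weight space. By Lemma \ref{rules}(2), \eqref{shift} and Proposition \ref{fact}(1), the kernel of $\bJ J$ in degree $d$ is $W_d^\emptyset$. Hence $\bJ=J^{-1}$. We show that conjugation by $J$ turns the Drinfeld half-currents into \eqref{DH}--\eqref{DF}.

\smallskip\noindent{\it The currents $H_i$.}
In $\bJ(H_i(u)\otimes H_i(u))J$, move the middle factor to the left. By (R2) and \eqref{shift}, this multiplies $\bW(y^1,z^1)$ by $g(u,y^1)/g(u,z^1)$ and shifts its argument $\nu$ by $\al_i$. Proposition \ref{fact}(1) now gives \eqref{DH}.

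\smallskip\noindent{\it The currents $E_i$.}
We claim that
\begin{equation}\label{EJ}
E_i^D(u)J=J\,(E_i(u)\otimes1)+B(u),\qquad
B(u)=\sum_d(H_i(u)f\otimes e)\Big[\frac{W_{d+\al_i}(u\sqcup y,z)}{\zeta(y,u)}\Big].
\end{equation}
On $V_\mu\tot V'_{\mu'}$, the $d$-th term of $B$ has exponent
\[
(\nu+\al_i/2,\al_i)+(d,\al_i)+(\mu-d,\al_i)=(\la+\al_i/2,\al_i).
\]
The three summands come from (Q), from $g(u,y)$ and from $H_i(u)$. The other terms of \eqref{EJ} have the same exponent. By (E) it is enough to compare principal parts, and all poles lie in the two spectra.

At a point of $\Sigma(V)$, Lemma \ref{rules}(3) gives $B\doteq[E_i\otimes1,J]$, as required.

At a point $a\in\Sigma(V')$, the functions $H_i(u)$ on $V$ and $\zeta(y,u)^{-1}$ are holomorphic. Let $h$ be a germ at $a$, and integrate $h(u)B(u)$ over a small circle. The integral commutes with taking Taylor coefficients in $y$ and $z$. By Proposition \ref{fact}(2), it produces the kernel
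\[
\sum_x h(x)H_i(x)\,\zeta(x,z\setminus x)\,W_d(y,z\setminus x),
\]
where $x$ runs over the variables in $z$ of colour $i$ near $a$. By Lemma \ref{rules}(2), this says that $B\doteq(H_i\otimes E_i)J$ at $a$. This proves \eqref{EJ}.

Now multiply \eqref{EJ} by $\bJ$, and move $H_i(u)$ to the left in $\bJ B$. The kernel becomes
\[
\sum\bW(y^1,z^1;\nu+c)\,W(u\sqcup y^2,z^2;\nu)\,\frac{g(u,y^1)}{\zeta(y^2,u)}\,\zeta(z^1,z^2)\,\zeta(y^2,y^1),
\]
where $c$ is the content of $z^2$. We have $g(u,y^1)/\zeta(y^2,u)=\zeta(u,y^1)/\zeta(y,u)$. So Proposition \ref{fact}(1) identifies this sum with the kernel in \eqref{DE}.

\smallskip\noindent{\it The currents $F_i$.}
Put
\[
B'(u)=\sum_d(f\otimes H_i(u)e)\big[W_{d+\al_i}(y,u\sqcup z)/\zeta(u,z)\big].
\]
Its exponent is $-(\nu+\al_i/2,\al_i)-(d,\al_i)+(\mu'+d,\al_i)=-(\rho+\al_i/2,\al_i)$. As above, $B'\doteq[J,1\otimes F_i]$ on $\Sigma(V')$ and $B'\doteq-(F_i\otimes H_i)J$ on $\Sigma(V)$. The sign arises because the residue is now taken in a variable of the second set. Hence $F_i^DJ=J(1\otimes F_i)-B'$. In $\bJ B'$ we use $g(z^1,u)/\zeta(u,z^2)=\zeta(z^1,u)/\zeta(u,z)$ and obtain \eqref{DF}.

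\smallskip
This proves (2), and (1) for disjoint spectra.

In general, consider $V(s)$ and $V'$. Their spectra are disjoint for all $s$ outside a countable set. By Sec.~\ref{ops}, the operators \eqref{DH}--\eqref{DF} are meromorphic in $(u,s)$. Their poles lie on finitely many $\Lambda$-orbits of hyperplanes $u=a+s$ and $u=a'$, and there is no pole along $s=0$.

Write the residues in (R2)--(R4) at $s=0$ as integrals over small fixed circles. For small generic $s$ the same integral identities hold, because they are sums of the relations at the enclosed points. For (R4) we use here that $\pi^\pm(h)=0$ holds on a whole neighbourhood. Letting $s\to0$ proves (R0)--(R4).
\end{proof}

\subsection{Associativity}

The product is functorial and exact in each argument. Its unit is ${\bf1}=\FF$, of weight $0$, with $E_i=F_i=0$ and $H_i(u)1=1$.

\begin{thm}\label{assoc}
For all $V_1,V_2,V_3$, the half-currents of $(V_1\otimes V_2)\otimes V_3$ and $V_1\otimes(V_2\otimes V_3)$ on $V_1\tot V_2\tot V_3$ are equal. Thus the representations form a monoidal category, and so do the finite-dimensional ones.
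\end{thm}

\begin{proof}
Replace $V_k$ by $V_k(s_k)$ with generic $s_k$, and denote its spectrum by $\Sigma_k$. Put $J_{12}=J_{V_1,V_2}\otimes1$, $J_{23}=1\otimes J_{V_2,V_3}$, $J_{12,3}=J_{V_1\oD V_2,V_3}$ and $J_{1,23}=J_{V_1,V_2\oD V_3}$. We prove
\begin{equation}\label{cocycle}
J_{1,23}J_{23}=J_{12,3}J_{12}.
\end{equation}
By \eqref{DrS} and Proposition \ref{poles}(2), these operators are meromorphic in the $s_k$. Their poles lie on divisors $s_k-s_l=\text{const}$, which we call divisors of type $kl$. Write $A\sim_{kl}B$ if $A^{-1}B$ has no pole of type $kl$. Our operators are simultaneously unitriangular, so this is an equivalence relation.

\smallskip\noindent{\it Step 1.}
The part of $J_{1,23}$ in which all variables $z$ are near $\Sigma_2$ is $J_{12}$. Let $J'$ be the part in which all are near $\Sigma_3$. By Proposition \ref{fact}(3), their inverses are the same parts of $\bJ_{1,23}$.

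Consequently $J_{12}^{-1}J_{1,23}$ has kernel $W_d^x$, where $x$ consists of the variables near $\Sigma_3$. By Proposition \ref{poles}(1) this kernel has no pole of type $12$. The extra factors in \eqref{DrS} depend only on $s_2-s_3$. In the same way, $J'^{-1}J_{1,23}$ has kernel $W_d^x$, with $x$ now the variables near $\Sigma_2$.

Let $J''$ be the part of $J_{12,3}$ in which all variables $y$ are near $\Sigma_1$. Repeating the argument for $J_{12,3}$, we obtain
\[
J_{1,23}\sim_{12}J_{12},\quad J_{1,23}\sim_{13}J',\quad J_{12,3}\sim_{23}J_{23},\quad J_{12,3}\sim_{13}J''.
\]

\smallskip\noindent{\it Step 2.}
Both $J'$ and $J''$ preserve the weight $\mu$ of $V_2$. Let $\nu$ be the variable between $V_1$ and $V_2$. Then
\[
J'=\sum_d(f\otimes H(z)\otimes e)[W_d(y,z;\nu)],\qquad
J''=\sum_d(f\otimes H(y)\otimes e)[W_d(y,z;\nu-\mu)].
\]
By Proposition \ref{fact}(1), the kernel of $J''^{-1}J'$ is $C_d^\chi$, with $\beta=-\mu$ and with $\chi_j=H_j$ acting on $(V_2)_\mu$. These functions commute and have exponents $-(\beta,\al_j)$. By Proposition \ref{poles}(3), all poles have type $12$ or $23$. Hence $J'\sim_{13}J''$.

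\smallskip\noindent{\it Step 3.}
Since $J_{V_1,V_2}$ is a morphism, $J_{12,3}J_{12}=J_{12}J_{V_1\otimes V_2,V_3}$. By Lemma \ref{family}, applied to the family $V_1(s_1)\otimes V_2(s_2)$, the last factor has no pole of type $12$. Hence $J_{12,3}J_{12}\sim_{12}J_{12}$. In the same way $J_{1,23}J_{23}\sim_{23}J_{23}$.

\smallskip\noindent{\it Step 4.}
The operators $J_{12}$ and $J_{23}$ have poles only of types $12$ and $23$ respectively. So Steps 1--3 show that $\Phi=(J_{1,23}J_{23})^{-1}J_{12,3}J_{12}$ is entire in the $s_k$.

Consider the component of $\Phi$ that lowers the weight of $V_1$ by $b$ and raises that of $V_3$ by $c$. The parameter $s_1$ enters it only through products of the $F_i(u-s_1)$ of total content $b$. By (R0), the component has exponent $(\nu+b/2,b)$ in $s_1$. By (E) it vanishes unless $b=0$. Likewise $s_3$ enters only through the $E_i(u-s_3)$, so it vanishes unless $c=0$. The remaining component is the identity. This proves \eqref{cocycle}.

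\smallskip
The two sides of \eqref{cocycle} are isomorphisms from the two bracketings onto $V_1\oD V_2\oD V_3$. So the two actions agree for generic $s_k$. By Lemma \ref{family}, applied to the kernels in \eqref{DH}--\eqref{DF}, they agree for all $s_k$.
\end{proof}

Call a representation \emph{constant} on $\Pi$ if, in some weight basis, the matrices of $H_i(u)$, $e_i(h)$ and $f_i(h)$ do not depend on $\rho$, for all germs $h$ at points of $\Pi$. The modules of Appendix A are of this kind.

\begin{prop}
If $V$ and $V'$ are constant on $\Pi$, so is $V\otimes V'$.
\end{prop}

\begin{proof}
Let $J=J_{V(s),V'}$, and let $J_0$ be its matrix in the product basis at a fixed general value $\rho_0$. Then $J_0^{-1}J$ has kernel $\sum_{\sigma,p}U^\beta_{\sigma,p}$ with $\beta=\rho_0-\rho$. By Propositions \ref{fact}(1) and \ref{poles}(2), its only possible poles near $\Pi^{(d)}\times\Pi^{(d)}$ are the hyperplanes $t_k=0$ themselves. These cancel by (b) in the proof of Proposition \ref{poles}. So $J_0^{-1}J$ is regular and unipotent at $s=0$. It carries the action to the conjugate of the Drinfeld action by $J_0$, which does not depend on $\rho$. Now let $s\to0$.
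\end{proof}

\subsection{The Gelfand-Tsetlin basis}

Let $V_1,\dots,V_n$ have pairwise disjoint spectra. Put
\[
{\bf J}^{-1}=\bJ_{V_1,V_2}\,\bJ_{V_1\oD V_2,V_3}\cdots\bJ_{V_1\oD\cdots\oD V_{n-1},V_n},\qquad
\xi(w_1,\dots,w_n)={\bf J}^{-1}(w_1\otimes\dots\otimes w_n).
\]
Theorem \ref{main}(2) and \eqref{Dr} give the following.

\begin{cor}\label{GT}
Suppose that $w_k$ runs over a weight basis of $V_k$ with $H_i(u)w_k=\Psi_i^{(k)}(u)w_k$, the eigenvalues being independent of $\rho$. Then the vectors $\xi=\xi(w_1,\dots,w_n)$ form a basis of $V_1\otimes\dots\otimes V_n$, and $H_i(u)\xi=\prod_k\Psi_i^{(k)}(u)\,\xi$. For a germ $h$ at a point of $\Sigma(V_k)$,
\[
e_i(h)\xi=\xi\Big(\dots,e_i\big(h\textstyle\prod_{l<k}\Psi_i^{(l)}\big)w_k,\dots\Big),\qquad
f_i(h)\xi=\xi\Big(\dots,f_i\big(h\textstyle\prod_{l>k}\Psi_i^{(l)}\big)w_k,\dots\Big).
\]
\end{cor}

\section{Elliptic Dynamical $R$-matrices}

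\subsection{Gauss decomposition}

A \emph{highest weight vector} is a weight vector $v\neq0$ with $E_i(u)v=0$ and $H_i(u)v=\Psi_i(u)v$, where the $\Psi_i$ are nonzero and independent of $\rho$. By (R2) and (R3), the subrepresentation it generates is spanned by the vectors $f(h)v$. That subrepresentation is irreducible exactly when its only vectors killed by all $e_i(h)$ are those of $\FF v$. An irreducible one is determined by the weight of $v$ and by $\Psi$. To see this, consider the subrepresentation generated by the diagonal vector in a direct sum of two of them.

\begin{thm}\label{Rmat}
Let $V,V'$ be irreducible, with highest weight vectors $v,v'$. For $s-s'$ outside a countable set, $V(s)\otimes V'(s')$ is irreducible. The unique isomorphism onto $V'(s')\otimes V(s)$ sending $v\otimes v'$ to $v'\otimes v$ is
\[
\check R_{V,V'}(s-s',\rho)=\Big(\sum_d(f\otimes e)[\bW_d]\Big)\,\check R^0\,\Big(\sum_d(f\otimes e)[W_d]\Big).
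\]
If $\Psi,\Psi'$ are the eigenvalues on $v\in V(s)$ and $v'\in V'(s')$, the middle factor is
\begin{equation}\label{R0}
\check R^0\big(f[S]v\otimes f[S']v'\big)=(f\otimes f)\Big[\frac{\Psi(y')}{\Psi'(y)}\,g(y,y')\,S'(y')S(y)\Big](v'\otimes v),
\end{equation}
where $y'$ acts on $V'$ and $y$ on $V$. The matrix $\check R$ is meromorphic. For any three such representations, with $s_{kl}=s_k-s_l$,
\begin{multline*}
\check R^{(12)}_{V_2,V_3}(s_{23},\rho+\mu^{(3)})\,\check R^{(23)}_{V_1,V_3}(s_{13},\rho)\,\check R^{(12)}_{V_1,V_2}(s_{12},\rho+\mu^{(3)})\\
=\check R^{(23)}_{V_1,V_2}(s_{12},\rho)\,\check R^{(12)}_{V_1,V_3}(s_{13},\rho+\mu^{(3)})\,\check R^{(23)}_{V_2,V_3}(s_{23},\rho),
\end{multline*}
where $\mu^{(3)}$ is the weight of the third factor.
\end{thm}

\begin{proof}
Choose $s-s'$ so that the spectra are disjoint and neither $\Psi_i$ nor $\Psi_i'$ vanishes on the spectrum of the other factor. We work in the Drinfeld product.

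A vector killed by all $e_i(h)\otimes1$ lies in $v\otimes V'$. On that subspace the remaining raising operators are the $1\otimes e_i(\Psi_ih)$. So only multiples of $v\otimes v'$ are killed by all raising operators. The lowering operators at $\Sigma(V(s))$ generate $V\otimes v'$ from $v\otimes v'$, and the $1\otimes f_i(h)$ then generate everything. Thus both Drinfeld products are irreducible, with the same highest weight. Let $\check R^0$ be the normalized isomorphism between them.

Apply to the highest weight vectors first the currents with variables $y$ near $\Sigma(V(s))$, and then those with $y'$ near $\Sigma(V'(s'))$. By \eqref{Dr} and (R2), this produces the factor $\Psi'(y)$ in the first product and $\Psi(y')g(y,y')$ in the second. This proves \eqref{R0}. Theorem \ref{main}(2) gives the formula for $\check R$, and all three factors are meromorphic.

By Theorem \ref{assoc}, both sides of the last identity are morphisms $V_1\otimes V_2\otimes V_3\to V_3\otimes V_2\otimes V_1$. For generic $s_k$ the source is irreducible, and they agree on its highest weight vector.
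\end{proof}

\noindent{\it Remark.}
Theorem \ref{Rmat} does not extend to a natural braiding of the whole category. A function $\varphi$ periodic under the root lattice is an endomorphism of $\bf1$. It acts on $V\otimes{\bf1}$ as $\varphi(\rho)$ and on ${\bf1}\otimes V$ as $\varphi(\la)$. Naturality would therefore force all weights of $V$ into the root lattice.

\subsection{The vector representation of $\mathfrak{sl}_N$}

Take \eqref{KM} for $\mathfrak{sl}_N$, with $\hbar$ of infinite order in $\C/\Lambda$. The vector representation $V(s)$ has a basis $v_1,\dots,v_N$ of weights $\epsilon_1,\dots,\epsilon_N$. Put $a_k=s+k\hbar/2$. For a germ $h$ at $a_k$,
\begin{gather*}
f_k(h)v_k=h(a_k)v_{k+1},\qquad e_k(h)v_{k+1}=\theta(\hbar)h(a_k)v_k,\\
H_k(u)v_k=\frac{\theta(u-a_k+\hbar)}{\theta(u-a_k)}v_k,\qquad
H_k(u)v_{k+1}=\frac{\theta(u-a_k-\hbar)}{\theta(u-a_k)}v_{k+1}.
\end{gather*}
The other matrix elements of $e_k,f_k$ vanish, and $H_k$ fixes the other basis vectors.

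We compute $J$ on $V(s)\tot V(s')$, and put $x=s-s'$. Apart from $d=0$, only $d=\al_j+\dots+\al_{l-1}$ acts on $v_j\otimes v_l$, and only for $j<l$. Set the variable $z$ of colour $k$ equal to $s'+k\hbar/2$. Since $\zeta_{k+1,k}(\hbar/2)=0$, only the enumeration with increasing colours survives. It gives
\[
W_d=\theta(\hbar)^{l-j-1}\phi(t_1,m_1)\prod_{k\ge2}\theta(t_k-t_{k-1})\,\phi(t_k-t_{k-1},m_k).
\]
We now put all $t_k$ equal to $x$. Each of $e[\,\cdot\,]$ and $f[\,\cdot\,]$ divides by $(-\theta(\hbar))^{l-j-1}$, and the $e_k$ contribute $\theta(\hbar)^{l-j}$. Hence
\[
J(v_j\otimes v_l)=v_j\otimes v_l+\theta(\hbar)\phi(x,m)\,v_l\otimes v_j,\qquad m=(\la,\epsilon_j-\epsilon_l).
\]

By \eqref{R0}, $\check R^0$ sends $v_j\otimes v_l$ to a multiple of $v_l\otimes v_j$. The factor is $\theta(x-\hbar)/\theta(x)$ for $j<l$, it is $1$ for $j=l$, and it is $\theta(x)/\theta(x+\hbar)$ for $j>l$. The three-term theta identity then gives, for $j<l$,
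\begin{align*}
\check R(v_j\otimes v_l)&=\frac{\theta(m+\hbar)\theta(m-\hbar)\theta(x)}{\theta(m)^2\theta(x+\hbar)}v_l\otimes v_j+\frac{\theta(\hbar)\theta(m+x)}{\theta(m)\theta(x+\hbar)}v_j\otimes v_l,\\
\check R(v_l\otimes v_j)&=\frac{\theta(x)}{\theta(x+\hbar)}v_j\otimes v_l+\frac{\theta(\hbar)\theta(m-x)}{\theta(m)\theta(x+\hbar)}v_l\otimes v_j .
\end{align*}
This is the matrix $\bar R$ of \cite{Ko} followed by the flip. In the notation used there, $[u]$ is proportional to $\theta(\hbar u)$, and $s_a=-\hbar u_a$, $m=-\hbar P_{j,l}$.

In $V(s_1)\otimes\dots\otimes V(s_n)$ put
\[
\xi_{j_1\cdots j_n}=\prod_{a<b,\ j_a<j_b}\frac{\theta(s_b-s_a)}{\theta(s_b-s_a+\hbar)}\ \xi(v_{j_1},\dots,v_{j_n}).
\]
For $j_1\ge\dots\ge j_n$ this is the standard basis vector, by triangularity. By uniqueness of normalized isomorphisms, $\bf J$ conjugates $\check R$ on adjacent factors into $\check R^0$. So these vectors satisfy the recursion that defines the Gelfand-Tsetlin basis in \cite{Ko}. Corollary \ref{GT} becomes
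\begin{align*}
e_k(h)\xi_{j_1\cdots j_n}&=\theta(\hbar)\sum_{a:\,j_a=k+1}h(s_a+k\hbar/2)\prod_{b\ne a,\ j_b=k+1}\frac{\theta(s_b-s_a+\hbar)}{\theta(s_b-s_a)}\ \xi_{\cdots k\cdots},\\
f_k(h)\xi_{j_1\cdots j_n}&=\sum_{a:\,j_a=k}h(s_a+k\hbar/2)\prod_{b\ne a,\ j_b=k}\frac{\theta(s_a-s_b+\hbar)}{\theta(s_a-s_b)}\ \xi_{\cdots k+1\cdots}.
\end{align*}
Here the $a$-th index is changed, and $h$ is a family of germs at the indicated points. By (E), these are the formulas of \cite[Theorem 4.7, Corollary 4.8]{Ko} for $\mathfrak{sl}_N$, up to constant normalization of the currents. The matrix of \cite[Theorem 4.5]{Ko} is therefore ${\bf J}^{-1}$ times the diagonal factor above.

\appendix
\section{Highest Weight and Finite Dimensional Representations}

We use one observation in both proofs. Suppose that (R0)--(R3) hold, and that (R4) holds for fewer than $n$ variables. Let $h$ have $n$ variables. The proof of Lemma \ref{rules}(3) then shows:
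\begin{itemize}
\item[$(*)$] If $\pi^+(h)=0$, then $e(h)$ commutes with all $f_i(h')$. If $\pi^-(h)=0$, then $f(h)$ commutes with all $e_i(h')$.
\end{itemize}

\begin{prop}
Let $\mu\in\mathfrak h^*$, and let $\Psi_i\ne0$ be meromorphic functions of exponents $(\mu,\al_i)$. There is an irreducible representation with a highest weight vector of weight $\mu$ and eigenvalues $\Psi_i$.
\end{prop}

\begin{proof}
We adapt the residue construction of \cite{Ne2}. Let $M_d=\bigoplus_{a\in\Pi^{(d)}}\cH_a$, placed in weight $\mu-d$, and let $v=1\in M_0$. For a germ $h'$ at $a'\in\Pi$, put
\begin{gather*}
f_i(h')h=h'(y_1)h(y_2,\dots),\qquad H_i(u)h=\Psi_i(u)g(y,u)h,\\
e_i(h')h=\sum_{k:\,(i_k,a_k)=(i,a')}\ \oint h'(y_k)\Psi_i(y_k)\prod_{l>k}g(y_l,y_k)\,h\,\frac{dy_k}{2\pi{\rm i}}.
\end{gather*}
In the first formula $y_1$ has colour $i$. The integral is over a small circle about $a'$, with the other variables much closer to their base points. Relations (R1)--(R3) follow directly.

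Let $M_d^0\subset M_d$ be the subspace killed by all products of raising operators of total content $d$. These subspaces are stable under the $e_i$ by definition and under the $H_i$ by (R2). They are stable under the $f_i$ by (R3) and induction.

Such a product is an iterated residue. The innermost residue vanishes unless it is taken at a pole of some $\Psi_i$. Each further one vanishes unless it is taken at a pole of some $\Psi_i$, or of a factor $g$ involving a point already chosen. Thus only finitely many points and Taylor coefficients matter, both for $h$ and for the germs $h'$. So $M_d/M_d^0$ is finite-dimensional, and the currents have finitely many poles on it.

Extend scalars to $\FF$, extend the operators with their bidegrees, and define $E_i,F_i$ by (R0) and (E). The result is generated by $v$, and only multiples of $v$ are killed by all raising operators.

We prove (R4) by induction, using $(*)$. If $\pi^+(h)=0$, then $e(h)$ kills $v$ and commutes with the lowering operators, so it vanishes. Let $\pi^-(h)=0$. By descending induction on the weight of $w$, the vector $f(h)w$ is killed by all raising operators. Its weight is not $\mu$, so it is zero.
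\end{proof}

Now take \eqref{KM} for a semisimple Lie algebra $\mathfrak g$. Let $\hbar$ have infinite order in $\C/\Lambda$, let $q=e^{\pi{\rm i}\hbar}$, and choose $\Pi=\Pi+\hbar/2$. We recall the results stated in \cite[Sec.~1]{GT}.

Let $\mathcal V$ be a finite-dimensional $U_q(L\mathfrak g)$-module whose Cartan currents and their inverses have poles only in $e^{2\pi{\rm i}\Pi}$. It carries an action $\Theta(\mathcal V)$ of the elliptic half-currents. The functor $\Theta$ is exact and preserves irreducibility. Up to isomorphism it reaches every object of the category $\mathcal L_{\hbar,\tau}(\mathfrak g)$ of \cite{GT}, whose simple objects are classified by elliptic Drinfeld polynomials.

On $\Pi$, the currents of $\Theta(\mathcal V)$ are those of $\mathcal V$ multiplied by convergent products of Cartan currents. These products are holomorphic and invertible there. After a constant rescaling the currents satisfy (R1)--(R3). We extend them to $\FF\otimes\mathcal V$ as in the last proof.

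\begin{prop}
Every $\Theta(\mathcal V)$ satisfies {\rm(R4)}, and hence gives a representation.
\end{prop}

\begin{proof}
Suppose that $X=e(h)\ne0$ with $\pi^+(h)=0$, where $h$ has content $d$ and the fewest variables for which (R4) fails. Choose $i$ with $\langle d,\al_i^\vee\rangle>0$. In a composition series of $\mathcal V$, take the first term not killed by $X$, and then the first term containing its image. By $(*)$, we get a nonzero map $X:L\to L'$ between simple factors that commutes with the lowering operators.

Let $v\in L$ be a highest weight vector, of weight $\mu$. Then $Xv\ne0$. Put $k=\langle\mu,\al_i^\vee\rangle+1$. All products of $k$ operators $f_i(h')$ kill $v$, so they kill $Xv$. Moving the invertible Cartan factors to the left, we see that the $k$-th power of the $i$-th Chevalley lowering generator kills $Xv$. But $\langle\mu+d,\al_i^\vee\rangle\ge k$, which is impossible in a finite-dimensional $U_q(\mathfrak{sl}_2)$-module. The case of $f(h)$ is the same, with lowest weight vectors.
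\end{proof}

\end{document}
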